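# Paired superfluidity and spin disorder in two-dimensional spin-1 Bose gases with a weak quadratic Zeeman effect

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a rigorous analysis of the classical-field spin-1 Bose gas on the square lattice with bounded local density. We prove that (i) at every temperature, one-particle and spin correlations decay exponentially and the spin superfluid density vanishes when the quadratic Zeeman energy $q$ is zero or small, (ii) in the ferromagnetic gas at $q=0$, whose vortices are classified by $\mathbb Z_2$, every $N$-particle density matrix decays exponentially, and (iii) in the anti-ferromagnetic gas, spin-singlet pairs have quasi-long-range order and a nonzero mass superfluid response below a temperature that does not depend on small $q$. It follows that (iv) the anti-ferromagnetic gas has a paired superfluid phase, and at least two transitions for every small $q\neq0$ of either sign. The spin transition temperature tends to zero as $q\to0$, while the mass transition temperature does not.

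## I. Introduction

A scalar Bose gas in two dimensions becomes superfluid through the Berezinskii-Kosterlitz-Thouless (BKT) transition [1]. There the superfluid density jumps by $2MT/(\pi\hbar^2)$, where $M$ is the particle mass [2]. A spin-1 gas can carry both mass and spin supercurrents, and its vortices depend on the spin-dependent coupling $g_1$ and the quadratic Zeeman energy $q$.

The phase diagram near $q=0$ is disputed. For $g_1>0$, Mukerjee, Xu and Moore predicted a superfluid of singlet pairs with a fourfold jump [3]. Separate transitions were predicted for $q<0$ [4] and for small $q>0$ [5]. Kobayashi's Monte Carlo survey of all the ground states [6] reached different conclusions:

- At $q=0$, one-particle order sets in with a threefold jump, and singlet order is only a crossover.
- For $q<0$, the mass and spin transitions coincide.
- For $q>0$, there is no two-step transition.

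That work also found no BKT transition for $\mathbb Z_2$ vortices, in agreement with later simulations [7]. It left open whether the transition temperatures vary continuously at $q=0$. Simulations have difficulty with these questions because the spin correlation length can be very large.

Rigorous results on non-Abelian symmetry are recent. Exponential decay at all temperatures was proved for the $\mathrm O(n)$ models with $n\ge3$ in Ref. [8]. Other proofs followed [9], as did stability under weak anisotropy [10]. The last step of Ref. [8] uses ferromagnetic sign clusters and their positive association, which are not available for a spinor gas with $g_1\ne0$. For the $\mathbb{RP}^2$ and $\mathbb{RP}^3$ models, which have $\mathbb Z_2$ vortices, Oshikawa obtained the bound $e^{-c\ln^2r}$ and left exponential decay open [11]. On the ordered side, BKT phases are known for the XY model [12,13], for diluted XY models [14,15] and for anisotropic Heisenberg models [16].

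In this paper we prove statements (i)–(iv) of the abstract. We take from Ref. [8] a fourth-order identity for non-commuting rotations, and from Refs. [14,15] a comparison with diluted XY models. We add two ingredients. The first is a Peierls argument for the integer spin current, which gives exponential decay without sign clusters. The second is a reduction of the singlet phase to an XY model that survives the loss of spin order. To our knowledge, this is the first proof of a paired phase in a spinor gas.

Section II defines the model. Section III contains the theorems and their proofs. Section IV compares them with earlier work and lists what remains open.

## II. Model

We use the Hamiltonian of Ref. [6] on the $L\times L$ periodic square lattice,

$$\mathcal H=\frac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big[q\big(|\psi_{x,1}|^2+|\psi_{x,-1}|^2\big)+\frac{g_0}2\rho_x^2+\frac{g_1}2\boldsymbol S_x^2-\mu\rho_x\Big].\tag{1}$$

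Here $\psi_x\in\mathbb C^3$, $\rho=\psi^\dagger\psi$, $\boldsymbol S$ is the spin density, and $g_0,\mu>0$.

Our setting differs from Ref. [6] in two ways. We fix the chemical potential instead of the particle number, and we impose a cutoff $\rho_x\le\rho_{\max}$, which may be arbitrarily large. Densities are measured in units of $\rho_{\max}$, and energies and the temperature $T$ in units of $\hbar^2\rho_{\max}/M$. Thus $|\psi_x|\le1$.

Averages are taken with the weight $e^{-\beta\mathcal H}$, where $\beta=1/T$. We put $\bar\beta=\max(1,\beta)$. Distances are in the maximum norm, and $C,c$ denote positive constants. In Sects. III A–III D they are absolute unless stated otherwise.

The one-particle, spin and singlet correlation functions are

$$G_1(x)=\langle\psi_0^\dagger\psi_x\rangle,\qquad G_S(x)=\langle\boldsymbol S_0\cdot\boldsymbol S_x\rangle,\qquad G_A(x)=\langle A_{20}^*(0)A_{20}(x)\rangle,$$

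where the subscripts are sites. In terms of the sublevels, $A_{20}=\psi_0^2-2\psi_1\psi_{-1}$, and $\boldsymbol S^2=\rho^2-|A_{20}|^2$.

We use two measures of superfluidity.

1. Twist the boundary condition by a phase $\alpha$, or by a spin rotation through $\alpha$ about the field axis. The partition function $\mathcal Z(\alpha)$ gives the mass and spin superfluid densities of Ref. [6], $\Upsilon_{1,z}=-T\partial_\alpha^2\ln\mathcal Z|_{\alpha=0}$.
2. Thread mass or spin fluxes $\pm\alpha$ through two plaquettes at distance $r$ in the same row, and put $\mathcal K_{1,z}(r)=-\partial_\alpha^2\ln\mathcal Z|_{\alpha=0}$. This transverse response equals $(\Upsilon/\pi T)\ln r$ in superfluid hydrodynamics, so we define

$$\Upsilon^{\rm fl}_{1,z}=\liminf_{r\to\infty}\,\liminf_{L\to\infty}\frac{\pi T\,\mathcal K_{1,z}(r)}{\ln r}.\tag{2}$$

Let $T_{\rm mass}$, $T_{\rm spin}$ and $T_{\rm atom}$ be the suprema of the temperatures at which, respectively, $\Upsilon_1^{\rm fl}>0$, $\Upsilon_z^{\rm fl}>0$, and $G_1$ fails to decay exponentially. Table I summarizes the results.

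**Table I.** Proved properties. A dash means that we make no claim. The length $\xi$ is given in Theorem 1 and $T_*$ in Theorem 3.

| Parameters | $G_1$ | $G_A$ | $\Upsilon_1^{\rm fl}$ | $\Upsilon_z^{\rm fl}$ |
|---|---|---|---|---|
| any $g_1$, $\lvert q\rvert\le1/\xi$, any $T$ | exponential | – | – | $0$ |
| $g_1\le0$, $q=0$, any $T$ | exponential | exponential | – | $0$ |
| $g_1>0$, $\lvert q\rvert\le1/\xi$, $T<T_*$ | exponential | $\ge c/r$ | $>0$ | $0$ |
| polar state, $q>0$, low $T$ | $\ge c/r$ | – | $>0$ | – |
| anti-ferromagnetic or broken-axisymmetric state, low $T$ | $\ge c/r$ | – | $>0$ | $>0$ |

## III. Rigorous Results

### A. Current representation

Introduce the Cartesian components

$$d_1=\frac{\psi_{-1}-\psi_1}{\sqrt2},\qquad d_2=\frac{\psi_1+\psi_{-1}}{i\sqrt2},\qquad d_3=\psi_0 .$$

Then $A_{20}=d\cdot d$. Spin rotations act on $d$ through real antisymmetric generators $X_1,X_2,X_3$ with $[X_1,X_2]=X_3$. A *unit generator* is a rotated copy of $X_3$.

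For an oriented edge $e=(x,y)$ and a real matrix $K$, put $h_e(K)=\beta\,\mathrm{Re}\,d_x^\dagger Kd_y$. The Boltzmann weight is the product of $\prod_ee^{h_e(1)}$, rotation-invariant single-site weights, and the *Zeeman factor*

$$\prod_x\exp\big(\beta|q|\,d_x^\dagger Pd_x\big)\ge1 .$$

Here $P$ projects on axis 3 if $q>0$ and on the perpendicular plane if $q<0$.

For a real edge field $A$, with $\ell^2$ norm $\|A\|$, and a unit generator $X$, define

$$J_X(A)=\sum_eA_eh_e(X),\qquad E_X(A)=\exp\sum_e\big[h_e(e^{A_eX})-h_e(1)\big].$$

Since $\|e^{tX}-1-tX\|\le t^2/2$, we have

$$|\ln E_X(A)-J_X(A)|\le\beta\|A\|^2/2.\tag{3}$$

Fix an axis $a$ and let $(a,b,c)$ be cyclic. The circular components $\phi_0=d_a$ and $\phi_\pm=(d_b\pm id_c)/\sqrt2$ have charges $0$ and $\pm1$ about $a$. A *monomial* is a product of these components and their conjugates.

**Lemma 1.** *For each monomial $F$ there are a phase $\gamma$ and a positive measure $\mathbb M_F$, on integer currents $n_e$ and sets of marked sites, such that*

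$$\langle F\,E_{X_a}(A)\rangle=e^{i\gamma}\,\mathbb M_F\big[e^{in(A)}\big],\qquad n(A)=\sum_en_eA_e.\tag{4}$$

*The divergence of $n$ is given by the charges of $F$, except that at marked sites it may differ by an even integer. There is no such exception if $a=3$ or $q=0$. Moreover,*

$$\Big\langle\exp\sum_{a=1}^3J_{X_a}(A^a)\Big\rangle\le\exp\Big(\frac{3\beta}2\sum_a\|A^a\|^2\Big).\tag{5}$$

*These statements remain true if the Zeeman factor is deleted at any set of sites.*

*Proof.* Only two on-site terms depend on the phases of the $\phi_m$. They are multiples of $\mathrm{Re}\,\phi_0^{*2}\phi_+\phi_-$ and, for $a\ne3$, of $\mathrm{Re}\,\phi_+^*\phi_-$. Constant shifts of the three phases make both coefficients in $-\beta\mathcal H$ nonnegative and leave the hopping unchanged.

Expand the hopping, the spin-exchange term and the Zeeman factor in power series, and integrate over the phases. All terms are nonnegative. Let $n_e$ be the net charge hopping along $e$, and mark the sites at which a nonzero order of the Zeeman factor is used. This gives Eq. (4) and the divergence rule.

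Taking $F=1$ gives $\langle E_{X_a}(A)\rangle\le1$. Equation (5) follows from Eq. (3) and Hölder's inequality. ∎

### B. Local spin rotations

Call $\{|x|\le R\}$ the *core* and $\{R<|x|\le8R\}$ the *shell*, where $R\ge16$. Suppose that the Zeeman factor is absent from both. Let $Z$ be a unit generator, and let $D$ be the derivative with respect to the rotation $e^{tZ}$ of the core.

**Lemma 2.** *Put $\varepsilon=C\bar\beta^2/\ln R$. There are real functions $\bar{\mathcal N}$ and $Q$ of the shell fields, both invariant under $e^{tZ}$, such that every smooth $\Phi$ independent of the shell fields satisfies*

$$\langle D\Phi\rangle=-\langle\Phi\bar{\mathcal N}\rangle,\tag{6}$$

$$\langle\Phi\bar{\mathcal N}^2\rangle\le\langle\Phi(\varepsilon+Q)\rangle\quad\text{if }\Phi\ge0\text{ and }D\Phi=0.\tag{7}$$

*The function $Q$ is a nonnegative quadratic form in the variables $h_e(X_a)$, with trace at most $\varepsilon/\bar\beta$.*

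The fourth-order identity below, and the treatment of its terms, follow Sect. 2 of Ref. [8]. We give the argument in full because we need it with a weight $\Phi$ and a pointwise remainder $Q$.

*Proof.* **Test functions.** Write $\nabla f(e)=f_y-f_x$. Let $\chi$ equal 1 for $|x|\le3R$ and 0 for $|x|\ge4R$, and be linear in $|x|$ between. Take the scales $\lambda=2,4,\dots,2^\kappa\le R/4$, so that $\kappa\ge c\ln R$. For $j=(\lambda,z)$ with $z\in\lambda\mathbb Z^2$, put

$$u_j(x)=\prod_{i=1}^2\Big(1-\frac{|x_i-z_i|}\lambda\Big)_+,\qquad v_j(x)=\frac1\kappa\,\zeta\Big(\frac{x-z}\lambda\Big)\big[\chi(x)-\chi(z)\big].$$

Here $\zeta$ is a fixed Lipschitz function equal to 1 on $[-1,1]^2$ and 0 outside $[-2,2]^2$. Keep only those $j$ for which $u_j(y)\nabla\chi(e)\neq0$ on some edge. All these functions are supported in $2R<|x|<5R$, and

$$|u_j|\le1,\qquad|\nabla u_j|\le\frac1\lambda,\qquad|v_j|\le\frac{C\lambda}{\kappa R},\qquad|\nabla v_j|\le\frac C{\kappa R}.$$

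Define $A_{jk}(e)=u_j(y)\nabla v_k(e)$. The $u_j$ of one scale form a partition of unity, so $\sum_jA_{jj}=\nabla\chi$.

Put $\Gamma_{ee'}=\sum_j\nabla u_j(e)\nabla v_j(e')$. For scales $\lambda\le\lambda'$ there are at most $C(R/\lambda)^2$ pairs $(j,k)$ whose supports touch. For each of them, the scalar product of $\nabla u_j$ and $\nabla u_k$ is at most $C\lambda/\lambda'$ in modulus, and that of $\nabla v_j$ and $\nabla v_k$ is at most $C\lambda^2/(\kappa R)^2$. The Hilbert-Schmidt norm therefore obeys

$$\|\Gamma\|^2\le\frac C{\kappa^2}\sum_{\lambda\le\lambda'}\frac\lambda{\lambda'}\le\frac C\kappa.\tag{8}$$

Replace $A_{jk}$ by $\hat A_{jk}=A_{jk}-\nabla(u_jv_k)=-v_k(x)\nabla u_j$ when $j$ has the larger scale, and set $\hat A_{jk}=A_{jk}$ otherwise. For a touching pair, $\|\hat A_{jk}\|\|\hat A_{kj}\|\le C(\lambda/\lambda')\lambda^2/(\kappa R)^2$. The same count gives

$$\sum_{j,k}\|\hat A_{jk}\|\,\|\hat A_{kj}\|\le C/\kappa.\tag{9}$$

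**Gauge identity.** Choose perpendicular unit generators with $[X,Y]=Z$. Put $u=su_j+s'u_k$ and $v=tv_j+t'v_k$. Replace each $h_e(1)$ in the weight by $h_e(U_e)$, with $U_e=e^{\nabla u\,X}e^{\nabla v\,Y}$. A change of variables in the shell leaves $\Phi$ unchanged and turns $U_e$ into

$$U'_e=e^{v_xY}e^{u_yX}e^{\nabla v\,Y}e^{-u_yX}e^{-v_yY}.$$

This equals 1 if $u=0$ or $v=0$. The term of $\ln U'_e$ of degree $(1,1)$ in $(u,v)$ is $u_y\nabla v\,Z$. The term of degree $(2,2)$ is invariant under the half-turns about both $X$ and $Y$, so it vanishes.

Comparing the coefficients of $st$ and summing over $j$ gives $\langle\Phi\mathcal N\rangle=\langle\Phi J_Z(\nabla\chi)\rangle$, where

$$\mathcal N=\sum_jJ_X(\nabla u_j)J_Y(\nabla v_j)+\sum_e\Gamma_{ee}h_e(XY).$$

The change of variables $d\to e^{t\chi Z}d$ shows that $\langle\Phi J_Z(\nabla\chi)\rangle=-\langle D\Phi\rangle$.

Comparing the coefficients of $sts't'$ and summing over $j,k$ gives

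$$\langle\Phi(\mathcal N^2+\mathcal R)\rangle=\Big\langle\Phi\Big[\mathcal W(\nabla\chi,\nabla\chi)+\sum_{j,k}\mathcal W(A_{jk},A_{kj})\Big]\Big\rangle,\tag{10}$$

where $\mathcal W(A,A')=J_Z(A)J_Z(A')+\sum_eA_eA'_eh_e(Z^2)$. The left side is a sum over the 15 partitions of $\{s,t,s',t'\}$. Four of them make up $\mathcal N^2$. The remainder $\mathcal R$ collects the 11 that link $\{s,t\}$ to $\{s',t'\}$.

**Bounds.** Regard $h(X)$ and $h(Y)$ as vectors indexed by edges, and put $V=\|\Gamma h(Y)\|^2+\|\Gamma^{\mathsf T}h(X)\|^2$. Every coefficient $h_e(X^iY^{i'})$ is at most $\beta$ in modulus. The Cauchy-Schwarz inequality then bounds the terms of $\mathcal R$ as follows:

- the four with one pair and two singletons, by $\beta V$ each;
- the two with two pairs, by $\beta^2\|\Gamma\|^2$ each;
- the four with a triple, by $\beta\|\Gamma\|V^{1/2}$ each;
- the one with a single block, by $\beta\|\Gamma\|^2$.

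So $|\mathcal R|\le C\bar\beta^2\|\Gamma\|^2+C\beta V$. We enlarge $V$ by adding the same expression with $X$ and $Y$ exchanged. It is then invariant under $e^{tZ}$ and has trace $4\|\Gamma\|^2$.

If $D\Phi=0$, then $\langle\Phi E_Z(s\nabla\chi)\rangle$ does not depend on $s$, so the first term on the right of Eq. (10) vanishes. Similarly, $\langle\Phi E_Z(A)\rangle$ is unchanged when $\nabla(u_jv_k)$ is added to $A$. We may thus replace $A_{jk}$ by $\hat A_{jk}$. Finally, with $\tau=\|A'\|/\|A\|$,

$$\mathcal W(A,A')\le\frac\tau2J_Z(A)^2+\frac1{2\tau}J_Z(A')^2+\beta\|A\|\|A'\|,$$

and the quadratic form on the right has trace $\|A\|\|A'\|$.

With Eqs. (8) and (9), this proves Eqs. (6) and (7) for $\mathcal N$. The form $Q$ does not depend on the choice of $X$ and $Y$. Let $\bar{\mathcal N}$ be the average of $\mathcal N$ over this choice. It is invariant under $e^{tZ}$, and Jensen's inequality preserves Eq. (7). ∎

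**Lemma 3.** *Take $k$ disjoint boxes of radii $8^\nu R_i$, with $R_i\ge R$, from which the Zeeman factor is absent. Let their cores be the central boxes of radii $R_i$. Suppose that the smooth function $F$ depends on these boxes only through their cores, and is odd under the half-turn $e^{\pi Z}$ of each core separately. Then*

$$|\langle F\rangle|\le\Big(\frac{C\bar\beta^2}{\ln R}\Big)^{\nu k/2}\max_t\big\langle|F_t|^2\big\rangle^{1/2},\tag{11}$$

*where $F_t$ is $F$ with the cores rotated about $Z$ by angles $t=(t_1,\dots,t_k)$.*

*Proof.* If $F$ is odd in one core, then $F=DF'$ with $F'=-\frac12\int_0^\pi F_t\,dt$, and $F'$ is again odd. Repeat this $\nu$ times in each core. We obtain $F=\prod_iD_i^\nu\tilde F$, where $\tilde F$ is a combination of the $F_t$ with total weight $(\pi/2)^{\nu k}$.

Each box contains $\nu$ nested shells. Apply Eq. (6) to them from the inside outward. The factors $\bar{\mathcal N}$ already produced are invariant, so the later derivatives do not act on them. Hence

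$$|\langle F\rangle|=\Big|\Big\langle\tilde F\prod\bar{\mathcal N}\Big\rangle\Big|\le\big\langle|\tilde F|^2\big\rangle^{1/2}\Big\langle\prod\bar{\mathcal N}^2\Big\rangle^{1/2}.$$

Equation (7), applied to one shell at a time, bounds $\langle\prod\bar{\mathcal N}^2\rangle$ by $\langle\prod(\varepsilon+Q)\rangle$.

Now use $\varepsilon+Q\le12\varepsilon\,e^{Q/12\varepsilon}$, and write the exponential as a Gaussian average of exponentials of linear forms. The forms $Q$ involve disjoint sets of edges. Equation (5) therefore gives

$$\big\langle e^{\sum Q/12\varepsilon}\big\rangle\le\prod\det\big(1-\beta Q/2\varepsilon\big)^{-1/2}\le e^{\nu k/2}.$$

Thus $\langle\prod\bar{\mathcal N}^2\rangle\le(20\varepsilon)^{\nu k}$. ∎

### C. Spin-disordered phase for small $|q|$

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Put $\xi=\exp\exp(C_0\bar\beta)$ and let $|q|\le1/\xi$. Let $O$ and $O'$ be monomials for an axis $a$, supported in $|x|\le r_0$ and $|x|\ge r$ respectively, with $r\le L/2$. Suppose that the charge of $O$ is odd, or that it is nonzero and either $a=3$ or $q=0$. Then, for all $g_0,g_1,\mu$,*

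$$|\langle OO'\rangle|\le C(1+r_0)\,e^{-(r-r_0)/\xi}.\tag{12}$$

*Proof.* By Lemma 1, $|\langle OO'\rangle|$ is the total mass of $\mathbb M=\mathbb M_{OO'}$. In each of its configurations, a nonzero current crosses every circuit that separates the two supports. We show that this forces a path of unlikely local events.

**A local test.** Let $\ell$ be a large perfect square. Use a coarse lattice of plaquettes with spacing $\ell^6$. To a coarse edge $\epsilon=\{w,w'\}$ attach the block $B_\epsilon$ of radius $3\ell^6$ around one of its ends. We consider only blocks that lie between the two supports.

If $B_\epsilon$ has no marked site, $n$ is divergence-free there. It is then given by the increments of an integer height $\sigma$ on the plaquettes. Let $\bar\sigma(w)$ be the average of $\sigma$ around $w$ with the weight $\prod_{i=1}^2\ell^{-5}(1-|x_i-w_i|/\ell^5)_+$. We need two linear expressions in $n$.

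First, $\bar\sigma(w)-\sigma(w)=n(A^w)$, where $A^w$ is the average of the straight dual paths leaving $w$. This field is supported within distance $\ell^5+1$ of $w$. It obeys $|A^w_e|\le C/(1+|e-w|)$, so $\|A^w\|^2\le C\ln\ell$.

Second, $\Delta_\epsilon:=\bar\sigma(w')-\bar\sigma(w)=n(A^\epsilon)$, where $A^\epsilon$ is the average of the translates of the segment $ww'$. This field lives on edges of one direction. It satisfies $|A^\epsilon_e|\le\ell^{-5}$ and $\sum_e|A^\epsilon_e|=\ell^6$, and it changes by at most $\ell^{-10}$ per lattice step.

Since $\sigma$ is an integer, $s_w:=\sin2\pi\bar\sigma(w)=\sin2\pi n(A^w)$. Define

$$\Theta_\epsilon=s_ws_{w'}+3\pi^2\Delta_\epsilon^2\ \ge\ \tfrac12(s_w^2+s_{w'}^2)+\pi^2\Delta_\epsilon^2.\tag{13}$$

The inequality follows from $|s_w-s_{w'}|\le2\pi|\Delta_\epsilon|$. Call $\epsilon$ *bad* if its block has a marked site or if $\Theta_\epsilon\ge1/4$.

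Consider a coarse circuit around the support of $O$ whose blocks have no marked sites. Along it, $\bar\sigma$ changes by a nonzero integer. Either some $|\Delta_\epsilon|$ exceeds $1/4$, or some $\bar\sigma(w)$ lies within $1/8$ of $\frac14+\mathbb Z$, in which case $s_w^2\ge1/2$. By Eq. (13), the circuit contains a bad edge in both cases.

So every separating circuit has a bad edge. By planar duality, there is a self-avoiding dual path of $\mathcal L\ge(r-r_0)/\ell^6-C$ steps that starts at the inner boundary and crosses only bad edges.

**Rewriting the test.** For each edge $e$ in the support of $A^\epsilon$, choose a function $\chi_e$ supported within distance $3\ell$ of $e$, with $|\nabla\chi_e|\le C\ell^{-5}$. Within distance $\ell$ of $e$, we require $\nabla\chi_e$ to equal $A^\epsilon_e$ on the edges parallel to $e$ and zero on the others. A linear function times a cutoff does this.

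In an unmarked block $n(\nabla\chi_e)=0$. Therefore

$$\Delta_\epsilon^2=\sum_{e,e'}k_{ee'}n_en_{e'},\qquad k_{ee'}=A^\epsilon_e\big[A^\epsilon_{e'}-\nabla\chi_e(e')\big],$$

with

$$\sum_{|e-e'|\le\ell}|k_{ee'}|\le\ell^6\cdot C\ell^2\cdot\ell^{-9}=\frac C\ell,\qquad\sum_{e,e'}|k_{ee'}|\le C\ell^{12}.\tag{14}$$

**The cost of $k$ bad edges.** Fix $k$ coarse edges with disjoint blocks, and use

$$1_{\rm bad}\le1_{\rm marked}+4\Theta_\epsilon1_{\rm unmarked}.$$

Let $\langle\cdot\rangle'$ be the average with the Zeeman factor deleted from these blocks. Deleting it lowers the partition function, so we may bound each term by the corresponding $\langle\cdot\rangle'$ average. By Eq. (4), the factors translate back into the fields as follows:

- $1_{\rm marked}$ becomes $\exp\big(\beta|q|\sum_{x\in B_\epsilon}d_x^\dagger Pd_x\big)-1$;
- $n_en_{e'}$ becomes $-h_e(X_a)h_{e'}(X_a)-\delta_{ee'}h_e(X_a^2)$;
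- $s_w$ becomes $\big[E_{X_a}(2\pi A^w)-E_{X_a}(-2\pi A^w)\big]/2i$.

Expand the product over the blocks. We bound the marked terms, and the terms with $|e-e'|\le\ell$, by their maxima.

Every other term contains an isolated factor, either $h_e(X_a)$ or the image of $s_w$. This factor is odd under a half-turn about an axis perpendicular to $a$. Surround it with a core of radius $\ell^{1/2}$ or $2\ell^5$, respectively, and with $\nu=\lfloor\log_8(\ell^{1/2}/4)\rfloor$ shells. The shells lie in the block and avoid all other factors. Lemma 3 then gives, for each such block, a factor

$$\delta=\big(C\bar\beta^2/\ln\ell\big)^{\nu/2}.$$

It remains to bound the norm in Eq. (11). By Eqs. (3) and (5), the images of $s_ws_{w'}$ contribute at most $\ell^{C\beta}$ per block, whatever the rotation angles. Together with Eq. (14), this yields

$$\mathbb M[\text{all }k\text{ edges are bad}]\le\delta_*^k,$$

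$$\delta_*=e^{C\beta|q|\ell^{12}}-1+\frac{C\bar\beta^2}\ell+C\delta\big(\bar\beta^2\ell^{12}+\ell^{C\beta}\big).\tag{15}$$

**Summation.** There are at most $C(1+r_0)3^{\mathcal L}$ dual paths. Each of them crosses at least $\mathcal L/C_1$ edges with disjoint blocks, where $C_1$ is absolute.

Take $\ln\ell\simeq e^{C_2\bar\beta}$ with $C_2$ a large absolute constant. Then $\delta\le\ell^{-cC_2\bar\beta}$, so the last two terms of Eq. (15) are as small as we wish. For $C_0$ large compared with $C_2$, the condition $|q|\le1/\xi$ makes the first term small too. Hence $\delta_*\le6^{-C_1}$. The mass of $\mathbb M$ is then at most $C(1+r_0)2^{-\mathcal L}$, which gives Eq. (12). ∎

**Corollary 1.** *If $|q|\le1/\xi$, then*

$$|G_1(x)|+|G_S(x)|\le Ce^{-|x|/\xi},\qquad0\le\Upsilon_z\le C\beta L^2e^{-L/3\xi},\qquad\Upsilon_z^{\rm fl}=0.$$

*Consequently, $T_{\rm spin}=T_{\rm atom}=0$ at $q=0$. For small $q\neq0$,*

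$$T_{\rm spin},\ T_{\rm atom}\le\frac{C_0}{\ln\ln(1/|q|)}.\tag{16}$$

*Proof.* Each component of $d$, each component of $\boldsymbol S$, and $h_e(X_3)$ is odd under a half-turn about some coordinate axis. Each is therefore a sum of monomials of odd charge, and Theorem 1 applies.

For $a=3$, Eq. (4) shows that $\Upsilon_z/T$ is the mean square of the current through a cut around the torus. This current is the same through two opposite cuts. So $\Upsilon_z/T=-\sum\langle h_e(X_3)h_{e'}(X_3)\rangle$, with $e$ and $e'$ on opposite cuts, and the bound follows.

In the same way, $\mathcal K_z(r)$ is such a sum over two edge-disjoint dual paths between the fluxes. Choose paths that diverge linearly from their common ends. The sum is then bounded uniformly in $r$. ∎

### D. Ferromagnetic state with $q=0$

Theorem 1 does not by itself exclude a condensate of singlet clusters. For $g_1\le0$ a positivity argument does.

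**Theorem 2.** *Let $g_1\le0$ and $q=0$. Let $O$ and $O'$ be products of $N\ge1$ fields $\psi_{x,m}$, supported in $|x|\le r_0$ and $|x|\ge r$ respectively. At every temperature,*

$$0\le\langle O^*O'\rangle\le C4^N(1+r_0)\,e^{-(r-r_0)/\xi}.$$

*Proof.* The exchange term in $-\beta\mathcal H$ is $-2\beta g_1\mathrm{Re}\,\psi_0^{*2}\psi_1\psi_{-1}$, and its coefficient is nonnegative. By the expansion in Lemma 1, every monomial in the $\psi_m$ and $\psi_m^*$ has a nonnegative average.

Replace each field in $O$ and $O'$ by

$$\tfrac12\big(\psi_1+\sqrt2\psi_0+\psi_{-1}\big)=(d_3+id_2)/\sqrt2 .$$

The expansion of the new average has only nonnegative terms. It contains $\langle O^*O'\rangle$ with a coefficient of at least $4^{-N}$. The new operators are monomials of charge $\pm N$ about axis 1, so Theorem 1 applies. ∎

### E. Quasi-long-range order of singlet pairs

From here on, constants may depend on $g_0$, $g_1$ and $\mu$.

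**Theorem 3.** *Let $g_1>0$. There is $T_*>0$ such that, for all $T<T_*$, $|q|\le1$ and $x\neq0$,*

$$\liminf_{L\to\infty}G_A(x)\ge\frac c{|x|},\qquad\Upsilon_1^{\rm fl}\ge cT.$$

We use one known result about the XY model. Let $\mathbb G$ be the square lattice with each edge replaced by a chain of four bonds.

**Known result.** *There is $J_0<\infty$ such that the XY model on $\mathbb G$, with coupling $J_0$ and free boundary conditions, has two properties.*

1. *In infinite volume, $\langle\cos(\varphi_0-\varphi_x)\rangle\ge c/|x|$.*
2. *In a box of large radius $r$, the response $-\partial_\alpha^2\ln\mathcal Z$ to a flux through the central plaquette is at least $c\ln r$.*

The first property is Theorem 1 of Ref. [13], in its extension to symmetric periodic lattices. Subdivided lattices are treated in Appendix A of Ref. [14]. The response in the second property is the variance of the dual height function, which is delocalized for large $J_0$ [13,15]. The logarithmic bound is the effective-temperature-gap theorem of Ref. [17], with the extensions given there to Bessel weights and to graphs with square symmetry.

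To compare with this model, consider angles with the weight $\exp\sum_bJ_b\cos(k_b\cdot\theta+\alpha A_b)$, where the $k_b$ are integer vectors and $J_b\ge0$. Let $G=\langle\cos k\cdot\theta\rangle$ and $\mathcal K=-\partial_\alpha^2\ln\mathcal Z$, both at $\alpha=0$. Both are nonnegative. The next lemma collects known comparison inequalities [14,15,18].

**Lemma 4.** *(a) $G$ and $\mathcal K$ increase with each $J_b$.*

*(b) Group the bonds in fours. Independently give each group the coupling $2J_0$ with probability $p_0=1/(1+e^{-8J_0})$, and zero otherwise. Then the averages of $G$ and $\mathcal K$ are at least their values at uniform coupling $J_0$.*

*Proof.* Take two copies with couplings $J$ and $J'$, and write their angles as $\theta^+\mp\theta^-$. With $x_b^\pm=k_b\cdot\theta^\pm+\alpha A_b/2$,

$$\mathcal Z_J(0)\mathcal Z_{J'}(\alpha)-\mathcal Z_J(\alpha)\mathcal Z_{J'}(0)=2\iint e^{\sum(J_b+J'_b)\cos x_b^+\cos x_b^-}\sinh\sum_b(J_b-J'_b)\sin x_b^+\sin x_b^- .$$

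This is a power series in $J_b\pm J_b'$ whose coefficients are positive multiples of squares. The same holds for $\mathcal Z_J\mathcal Z_{J'}(G_J-G_{J'})$. Part (a) follows, since $\mathcal Z$ is even in $\alpha$.

For (b), put $J'=J_0$ and let each group take $J=0$ or $J=2J_0$ with equal probability. The mixed moments of $J-J_0$ and $J+J_0$ are proportional to $3^i+(-1)^{i'}\ge0$. So the inequalities hold on average when the law of $J$ is reweighted by $\mathcal Z_J(0)$. Under that law, a group is switched on with conditional probability at most $p_0$. It is therefore dominated by the independent law, and (a) completes the proof. ∎

Now write the components of the field, Cartesian or circular, as $r_me^{i\theta_m}$. Given the amplitudes, the phases form a model of the above type, after the constant shifts of Lemma 1. In the Cartesian basis with $g_1>0$, its bonds are

$$\beta r_{x,a}r_{y,a}\cos(\theta_{x,a}-\theta_{y,a})\qquad\text{and}\qquad\beta g_1r_{x,a}^2r_{x,b}^2\cos(2\theta_{x,a}-2\theta_{x,b}).$$

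The energy at aligned phases is $\mathcal E(r)=\frac12\sum|r_x-r_y|^2+\sum U(r_x)$, where $U$ is the on-site energy minimized over the phases.

**Lemma 5.** *Consider either of the following two settings.*

*(a) The basis is Cartesian, $g_1>0$ and $|q|\le1$. An edge is* good *if some component has amplitude at least $t$ at both ends.*

*(b) The basis is that of the $\psi_m$, $q$ is fixed, and the sublevel $m$ is occupied in every minimizer of $U$. An edge is* good *if $r_m\ge t$ at both ends.*

*There is $t>0$ such that, at low enough temperature, the good edges stochastically dominate independent percolation of density $p_0$. In (a), $t$ and the temperature threshold do not depend on $q$.*

*Proof.* Fix an edge, a square $B$ of side $\ell$ centered on it, and the amplitudes outside $B$. Consider a minimizer of $\mathcal E$ in $B$.

Each component is either zero throughout $B$ or positive throughout $B$. Indeed, suppose that $r_{x,m}=0<r_{y,m}$ at neighboring sites. Raise $r_{x,m}$ to a small value $s$, and rescale the other components to keep $\rho_x$ fixed if it is nonzero. The gradient energy falls by $sr_{y,m}+O(s^2)$. The on-site energy rises by at most $O(s^2)$, because the only possible term of $U$ that is not a polynomial in the squared amplitudes is $-2|g_1|r_0^2r_1r_{-1}$. So the configuration was not a minimizer.

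In (a), the components cannot all vanish in $B$, since $\mu>0$ gives $\min U<0$ uniformly in $q$. In (b), the component $m$ cannot vanish in $B$. In both cases vanishing would cost at least $c\ell^2$, whereas a constant minimizer of $U$ costs at most $C\ell$ at the boundary. We fix $\ell$ large enough for this.

The boundary amplitudes and $q$ range over a compact set. So there are $t,\eta>0$ such that every configuration in which the edge is not good has energy at least $\eta$ above the minimum.

The density of the amplitudes is proportional to $e^{-\beta\mathcal E}\Xi$, where $\Xi=\int\exp\sum_bJ_b(\cos k_b\cdot\theta-1)\,d\theta$. Switching off one bond multiplies $\Xi$ by a factor between 1 and $e^{J_b}/I_0(J_b)\le C(1+J_b)^{1/2}$. The upper bound follows by keeping only the zeroth Fourier coefficient of that bond. Thus $\Xi$ varies by at most a factor $(C\bar\beta)^{C\ell^2}$ with the amplitudes in $B$.

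Given all amplitudes outside $B$, the edge therefore fails to be good with probability at most $(C\bar\beta)^{C\ell^2}e^{-\beta\eta/2}$. This tends to zero as $T\to0$. By the theorem of Liggett, Schonmann and Stacey [19], a field with such a finite-range conditional bound dominates independent percolation with a density that tends to one. ∎

*Proof of Theorem 3.* Let $a(x)$ be the largest Cartesian component at $x$. Condition on the amplitudes. For each good edge $xy$, choose a component $b$ with amplitude at least $t$ at both ends. By Lemma 4(a), each of the following operations can only decrease $G$ and $\mathcal K$.

First, discard all hopping bonds except the chosen ones, and all on-site bonds except those between $a(x)$ and a chosen component.

Second, write each remaining hopping bond, with its mass twist $\alpha A_e$, as

$$\frac J2\big[\cos(\theta_x-\theta_y+\omega+\alpha A_e)+\cos(\theta_x-\theta_y-\omega+\alpha A_e)\big].$$

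Here the new angle $\omega$ is pinned to zero by an infinite coupling. Remove the pinning and put $\varphi_e=\theta_x+\theta_y-\omega$. The bond becomes

$$\frac J2\big[\cos(2\theta_x-\varphi_e+\alpha A_e)+\cos(\varphi_e-2\theta_y+\alpha A_e)\big].$$

All bonds now involve only the doubled angles and the $\varphi_e$.

Third, share each on-site bond among the four edges at its site, and give each edge its own copy of the angle $2\theta_{x,b}$. This again amounts to lowering infinite couplings. If $b=a(x)$, we keep a finite coupling between the copy and the original.

Each good edge is now a chain of four XY bonds from $2\theta_{x,a(x)}$ to $2\theta_{y,a(y)}$, with total twist $2\alpha A_e$. The couplings are at least $\min(\beta t^2/2,\beta g_1t^4/4)$, which exceeds $2J_0$ at low temperature. We lower them to $2J_0$ and call the result the reduced model.

The function $G_A(x)$ is the amplitude average of

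$$\sum_{a,b}r_{0,a}^2r_{x,b}^2\big\langle\cos(2\theta_{0,a}-2\theta_{x,b})\big\rangle,$$

in which every term is nonnegative. Keep the term $a=a(0)$, $b=a(x)$. It is at least $t^4$ times the correlation in the reduced model, because that correlation vanishes unless both sites touch good edges.

Likewise, $\mathcal K_1$ is the amplitude average of the conditional response, because each conditional partition function is even in $\alpha$. Restrict the reduced model to a free box: a large one for $G_A$, and one of radius $r/3$ around one of the fluxes for $\mathcal K_1$. Lemma 5(a), Lemma 4(b) and the known result now give both bounds. ∎

### F. Polar, anti-ferromagnetic and broken-axisymmetric states with $q\ne0$

**Theorem 4.** *Fix $q$ and suppose that the sublevel $m$ is occupied in every minimizer of the on-site energy. At low enough temperature,*

$$\liminf_{L\to\infty}G_1(x)\ge c/|x|,\qquad\Upsilon_1^{\rm fl}>0,$$

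*where $c$ may depend on $q$. If $m=\pm1$, then also $\Upsilon_z^{\rm fl}>0$.*

*Proof.* Condition on the amplitudes, and keep only the hopping bonds of the sublevel $m$ on good edges. Their couplings are at least $\beta t^2$. Replace each by a chain of four bonds, which again lowers infinite couplings. This sublevel feels the mass flux, and $m$ times the spin flux. Lemma 5(b), Lemma 4 and the known result give the claims as in Theorem 3. ∎

For $g_1>0$, the hypothesis holds with $m=0$ when $q>0$ and with $m=\pm1$ when $q<0$. In the broken-axisymmetric state it holds for all $m$.

**Corollary 2.** *Let $g_1>0$ and let $q\ne0$ be small. Then*

$$0<T_{\rm atom}\le\frac{C_0}{\ln\ln(1/|q|)}<T_*\le T_{\rm mass}<\infty .$$

*For $q<0$, the bounds on $T_{\rm atom}$ also hold for $T_{\rm spin}$. For $C_0/\ln\ln(1/|q|)<T<T_*$, and for all $T<T_*$ when $q=0$, the gas is a paired superfluid: $G_A\ge c/r$ and $\Upsilon_1^{\rm fl}>0$, while $G_1$ and $G_S$ decay exponentially and the spin superfluid density vanishes.*

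*Proof.* Combine Corollary 1 with Theorems 3 and 4. At high temperature the fields are bounded and weakly coupled, so all truncated correlations decay exponentially by the standard high-temperature expansion. The two-path argument of Corollary 1 then bounds $\mathcal K_1$, which gives $T_{\rm mass}<\infty$. ∎

### G. Polar state with $q=0$

At $q=0$ the pairing also halves the period of the partition function under a phase twist.

**Theorem 5.** *Let $g_1\ge0$ and $q=0$. At every temperature and for every phase twist $\alpha$,*

$$\frac{|\mathcal Z(\alpha+\pi)-\mathcal Z(\alpha)|}{\mathcal Z(0)}\le\frac{3\Upsilon_z}T\le C\beta^2L^2e^{-L/3\xi}.$$

*Proof.* Expand the hopping and the factors $\exp(\beta g_1|d\cdot d|^2/2)$ in the Cartesian basis. The remaining single-site measure is $\mathrm U(3)$ invariant. Its moments are thus positive multiples of sums over pairings of $d$ with $d^*$. The Cartesian indices close into loops, and each diagram has a nonnegative weight with a factor 3 per loop.

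A spin twist changes this factor to $1+2\cos\alpha w$ for a loop with winding number $w$. Hence $\Upsilon_z/T$ is the mean of $\frac23\sum w^2$.

A phase twist multiplies a diagram by $e^{i\alpha W}$, where $W$ is the net number of hops across the boundary. Since $W\equiv\sum w\pmod2$, the probability that $W$ is odd is at most $3\Upsilon_z/2T$. Only odd $W$ contribute to $\mathcal Z(\alpha+\pi)-\mathcal Z(\alpha)$. Corollary 1 gives the last bound. ∎

## IV. Summary and Discussion

We have proved that a weak quadratic Zeeman effect leaves the spin sector of the lattice gas disordered at any given temperature, while anti-ferromagnetic interactions still produce a superfluid of singlet pairs. This bears on the conclusions of Ref. [6] as follows.

For $\mathbb Z_2$ vortices, Theorem 2 and Corollary 1 confirm the absence of a BKT phase. In the ferromagnetic gas at $q=0$, no $N$-particle density matrix has algebraic order, and there is no spin superfluidity.

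The mass and spin transitions do not coincide for all $q<0$. For $g_1>0$ and small negative $q$, Corollary 2 gives $0<T_{\rm spin}<T_{\rm mass}$. For small positive $q$, it proves that there are at least two transitions, as predicted in Ref. [5]. Equation (16) settles the continuity of the spin transition temperature at $q=0$: it tends to zero for both signs of $g_1$.

The threefold universal relation at $q=0$ was read off at a temperature where $G_1\sim r^{-1/4}$. By Corollary 1, there is no such temperature in the thermodynamic limit. Singlet order exists there without one-particle order, as predicted in Ref. [3], so it is not a crossover inside a one-particle superfluid. Theorem 5 shows that the twist period is halved. The usual vortex-unbinding argument then suggests the fourfold jump, but we have not proved this value.

These results concern the limit $L\to\infty$. They do not contradict data for systems smaller than the spin correlation length.

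The proof of Theorem 1 uses only rotation invariance, upper bounds on the couplings, and Lemma 1. It therefore applies also to the $\mathbb{RP}^2$ model with edge weight $\exp[\beta(\boldsymbol n_x\cdot\boldsymbol n_y)^2]$. The exponent is bilinear in the quadrupole tensors, which changes only the constants in Sect. III B. Lemma 1 holds because, with the directors chosen in the upper hemisphere about the axis $a$, the exponent is a polynomial in $\cos(\theta_x-\theta_y)$ with nonnegative coefficients. Quadrupolar correlations thus decay exponentially at every temperature, which strengthens the $\mathbb{RP}^2$ bound of Ref. [11].

Several problems remain open:

- We prove positivity of the mass superfluid density in the flux form (2), and not in the twisted-boundary form.
- For $g_1<0$ and $q=0$, we have not shown that the mass superfluid density vanishes.
- We have not determined the universality classes of the transitions. The double logarithm in Eq. (16) is unlikely to be sharp.
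- The ordered easy-axis ferromagnet, the $\mathrm{SU}(2)$-symmetric state, the removal of the density cutoff, and quantum fluctuations are not treated.
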